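\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\allowdisplaybreaks

\title{Soft Degeneracies in QED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lee--Nauenberg sum over initial and final soft photons contains an infinite and ambiguous
series of disconnected processes. We evaluate it to all orders, for massive charges in the leading
soft approximation. If the initial and final resolutions are $\Delta<\Delta'$, the result is
infrared finite and equals the Bloch--Nordsieck cross-section with resolution $\Delta'-\Delta$. If
they are equal, exactly three quarters of the virtual divergence in the exponent survives, and we
find the leading coefficient. We also prove that no translation invariant prescription of bounded
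energy which treats initial and final states alike can be infrared finite.
\end{abstract}

\section{Introduction}

Every measured cross-section comes with a resolution. An experiment can bound the energy carried
off by photons which it fails to see, and the dependence on this bound is a routine part of
precision physics. Much less can be said about the unseen photons which were present before the
collision. They are no easier to control than the ones which leave, and yet nearly all
calculations take them to be absent.

Reassurance is usually sought in the work of Kinoshita~\cite{Kin} and of Lee and
Nauenberg~\cite{LN}, according to which a sum over degenerate initial and final states is free of
infrared divergences. McMullan~\cite{McM}, reporting on work with Lavelle~\cite{LM}, concluded
that this sum is not well defined, since infinitely many disconnected processes enter at each order
in the coupling. The first open question in~\cite{McM} asks how these should be handled, and how a
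finite cross-section with both kinds of degeneracy can be built.

In this paper we answer that question for the soft divergences of QED with massive charges. We
quantise the photons in a box of side $L$ and sum, with equal weight, over all initial photon
states of total energy at most $\Delta$ and all final ones of total energy at most $\Delta'$. No
disconnected process is dropped and no series is rearranged. Let $R_L(\Delta,\Delta')$ be the result
per initial state, in units of the hard cross-section. We shall prove that, as $L\to\infty$,
\begin{align}
R_L(\Delta,\Delta')&\to\frac{1}{\Gamma(1+A)}
 \left(\frac{e^{-\gamma}(\Delta'-\Delta)}{\Lambda}\right)^{A}\qquad(\Delta<\Delta'<\Lambda),
 \label{main1}\\
R_L(\Delta,\Delta)&\sim\left(\frac{\pi e^{-\gamma}}{\Lambda}\right)^{A}
 \left(\frac{15\Delta}{\pi^2L^3}\right)^{A/4}
 \int_{-\infty}^{\infty}\frac{dt}{2\pi}\,\frac{1}{(t^2+\frac14)\cosh^A\pi t}.\label{main2}
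\end{align}
Here $A$ is the usual soft photon exponent, $\Lambda$ separates soft from hard photons and $\gamma$
is Euler's constant. The purely virtual cross-section falls as $L^{-A}$, so the symmetric
sum~\eqref{main2} removes only a quarter of the divergence. We will see that this failure cannot be
repaired by a better choice of degenerate states, and that the finite answer~\eqref{main1} extends
to a large class of initial ensembles.

Our one approximation is the leading soft, or eikonal, form of the scattering operator. This is the
approximation in which the poles of~\cite{McM} are counted. Hard collinear radiation and
non-Abelian theories are not treated.

\section{The infrared}

Let us recall where the difficulty lies. In units of the soft pole, the virtual correction to a
cross-section is $-1$ and real emission gives $+1$. This is the cancellation of Bloch and
Nordsieck~\cite{BN}. Absorption of an initial photon adds $+1$. Absorption together with emission,
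interfering with a process in which the photon is a spectator, adds $-2$. Emission in the presence
of a spectator adds $+1$ again, and each further spectator repeats the pattern. The same terms can
then be arranged as
\begin{equation}\label{series}
(-1+1)+(1-2+1)+(1-2+1)+\cdots\qquad\text{or}\qquad-1+(1+1-2)+(1+1-2)+\cdots,
\end{equation}
and the pole cancels or not according to taste.

Ito~\cite{Ito} and Akhoury, Sotiropoulos and Zakharov~\cite{ASZ} rearranged the series so that the
disconnected parts factor out, the latter to all orders. Lavelle and McMullan~\cite{LM} showed that
the series diverges and that the cancellation depends on the ordering. Khalil and
Horowitz~\cite{KH} inserted a convergence factor and argued that, at next-to-leading order, one
recovers the Bloch--Nordsieck result times an infinite constant. Frye, Hannesdottir, Paul, Schwartz
and Yan~\cite{Frye} met the ordering ambiguity again for massless electrons. They observed that it
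can be avoided by fixing the initial state and summing over final states only. The recent
treatment of soft photons in~\cite{Rey} likewise starts from the photon vacuum.

There is also a literature on prescribed initial photons, going back at least to~\cite{CV}. The
closest result to ours is due to Weldon~\cite{Weldon}, who found the all orders distribution of the
energy radiated into a heat bath and showed it to be finite. The link between spectator lines and
Bose factors is developed in~\cite{BM}, and microcanonical initial states for driven systems are
studied in~\cite{TBH,THM}. To our knowledge, though, the value of the equal weight sum as the
infrared regulator is removed has not been found, nor has it been decided whether some other
symmetric sum could be finite.

\section{Counting photons}

A spectator line which closes on itself in the cross-section gives a factor $\delta^3(0)$, so a sum
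over initial states needs a volume. We label the photon modes by $j=(\underline k,\lambda)$, where
$\underline k\in(2\pi/L)\mathbb Z^3\setminus\{0\}$ and $\lambda=1,2$ is the polarisation. The free
Hamiltonian is $H=\sum_j\omega_ja_j^\dagger a_j$ with $\omega_j=|\underline k|$. Only finitely many
states lie below any given energy. We write $a(h)=\sum_j\bar h_ja_j$, and $\|\cdot\|_2$ for the
Hilbert--Schmidt norm.

Fix a hard process with massive charges $eq_n$ and momenta $p_n$, and set
$J^\mu(k)=\sum_n\pm q_np_n^\mu/(p_n{\cdot}k)$, the sign distinguishing out-going from in-coming
particles. In the leading soft approximation~\cite{YFS,Wein} the hard amplitude is multiplied, up
to a phase, by the scattering operator of this classical current:
\begin{equation}\label{W}
W=\exp\big(a^\dagger(f)-a(f)\big),\qquad
f_j=\frac{e\,J(k){\cdot}\epsilon_\lambda(k)}{\sqrt{2\omega_jL^3}}\quad\text{for }\omega_j\le\Lambda,
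\end{equation}
with $f_j=0$ for $\omega_j>\Lambda$. All our theorems are exact statements about this operator.
Putting $x_j=|f_j|^2$, we have below the cutoff
\begin{equation}\label{b}
\sum_\lambda x_{\underline k\lambda}=\frac{b(\hat k)}{L^3\omega^3},\qquad
A:=\int\frac{d\Omega}{(2\pi)^3}\,b(\hat k).
\end{equation}
The function $b$ is smooth because the charges are massive, and we assume $A>0$. For Coulombic
scattering at large momentum transfer $Q$, one has $A\approx(2\alpha/\pi)(\ln(Q^2/m^2)-1)$. Below,
$C$ and $c$ denote positive constants independent of $L$.

The operator $W$ contains all the processes in~\eqref{series}. For one mode, to first order in $x$,
the probabilities for $n\to n+1$, $n\to n-1$ and $n\to n$ photons are $(n+1)x$, $nx$ and
$1-(2n+1)x$. Thus the $-3x$ in $1\to1$ is the virtual term with a closed spectator line, plus the
interference term $-2$. The $2x$ in $1\to2$ is emission with a closed spectator line, plus the
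connected term $+1$. If $P_\Delta$ projects onto $H\le\Delta$, the complete Lee--Nauenberg sum is
\begin{equation}\label{R}
R_L(\Delta,\Delta')=\frac{\Tr(P_{\Delta'}WP_\Delta W^\dagger)}{\Tr P_\Delta}.
\end{equation}
This is a finite sum of non-negative terms, so no question of ordering arises.

We will need three simple tools. The first compares mode sums with integrals.

\begin{lemma}\label{modes}
Let $\Lambda L\ge20$ and $r_L(\omega)=\sum_{\omega_j>\omega}x_j-A\ln(\Lambda/\omega)$. Then
$|r_L(\omega)|\le C\ln(1+1/(L\omega))$ for $0<\omega\le\Lambda$. For $G\in C^1[0,\Lambda]$ with
$G(0)=0$,
\[
\sum_jx_jG(\omega_j)-A\int_0^\Lambda G(\omega)\frac{d\omega}{\omega}
=\int_0^\Lambda G'(\omega)r_L(\omega)\,d\omega .
\]
\end{lemma}

\begin{proof}
For $\omega\ge20/L$, replace each lattice point by the cube of side $2\pi/L$ centred on it. The
gradient of $b(\hat k)|\underline k|^{-3}$ is $O(|\underline k|^{-4})$, so the interior cubes give
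a total error $O(1/(L\omega))$. So do the cubes meeting the two boundary spheres. The modes below
$20/L$ contribute $O(1)$, which gives the bound for smaller $\omega$. The identity follows by
integrating by parts.
\end{proof}

In particular $\|f\|^2=A\ln(\Lambda L)+O(1)$. This plays the part of the soft pole, the virtual
factor being $|\langle0|W|0\rangle|^2=e^{-\|f\|^2}$.

The second tool says that a finite energy spread through the box leaves few photons in any one
wave packet.

\begin{lemma}\label{dilute}
If a density matrix $\rho$ commutes with the total photon momentum and $\Tr\rho H\le\Delta$, then
\[
\Tr\big(\rho\,a^\dagger(h)a(h)\big)\le\Delta\,\sup_{\underline k}\frac1{|\underline k|}
\sum_\lambda|h_{\underline k\lambda}|^2 .
\]
\end{lemma}

\begin{proof}
The average of $a^\dagger_{\underline k\lambda}a_{\underline k'\lambda'}$ vanishes unless
$\underline k=\underline k'$. By Cauchy--Schwarz, the term with momentum $\underline k$ is at most
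$\sum_\lambda|h_{\underline k\lambda}|^2$ times the mean number of photons with that momentum.
These numbers, weighted by $|\underline k|$, sum to at most $\Delta$.
\end{proof}

The third is the standard identity
\begin{equation}\label{weyl}
e^{-itH}W^\dagger e^{itH}W=\chi_L(t)\,e^{a^\dagger(h_t)}e^{-a(h_t)},\qquad
\chi_L(t)=\exp\Big(-\sum_jx_j(1-e^{i\omega_jt})\Big),
\end{equation}
where $(h_t)_j=(1-e^{-i\omega_jt})f_j$. The left side is a product of two displacement operators,
with arguments $-e^{-i\omega t}f$ and $f$, and the scalar factor is fixed by taking its vacuum
expectation value.

\section{Symmetric sums}

The natural reading of the Lee--Nauenberg prescription uses one set of degenerate states both
before and after the collision. Let us allow this set to be arbitrary and begin at one loop.

\begin{theorem}\label{oneloop}
Let $P\neq0$ be a finite rank projector commuting with $H$. At fixed $L$,
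\[
\frac{\Tr(PWPW^\dagger)}{\Tr P}=1-\|f\|^2-\frac{2\|(1-P)a(f)P\|_2^2}{\Tr P}+O(e^4).
\]
\end{theorem}

\begin{proof}
Write $a=a(f)$ and $Q=1-P$. States in the range of $P$ have a bounded number of photons, so $WP$
may be expanded in $e$. The numerator is $\|PWP\|_2^2$. It is even in $e$, since $e\to-e$ replaces
$PWP$ by its adjoint. By unitarity it equals
\[
\Tr P-\|QWP\|_2^2=\Tr P-\|Q(a^\dagger-a)P\|_2^2+O(e^4).
\]
The cross term $\Tr(PaQaP)$ vanishes, because the operator strictly lowers the energy. Also
\[
\|Qa^\dagger P\|_2^2-\|QaP\|_2^2=\Tr\big(P[a,a^\dagger]\big)-\Tr\big[PaP,Pa^\dagger P\big]
=\|f\|^2\Tr P,
\]
since a commutator of finite matrices is traceless. Combining these gives the result.
\end{proof}

So no such set cancels any part of the virtual pole. If the set is closed under removing a photon
then the last term vanishes, and the coefficient of the pole is exactly $-1$. This covers
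$P_\Delta$, and also the states with at most $N$ photons, each below a threshold. The proof made no
use of the form of $f$.

One might hope to do better by summing to all orders, or by using smooth weights. We call a
non-zero Hilbert--Schmidt operator $w\ge0$ a \emph{weight of energy $\Delta$} if it commutes with
the total photon momentum and $\Tr(w^2H)\le\Delta\Tr w^2$. Any square summable weighting of the
occupation number states qualifies if its mean energy is small enough. The associated sum,
normalised to one at zero coupling, is
\[
R[w]=\frac{\Tr(wWwW^\dagger)}{\Tr w^2}.
\]

\begin{theorem}\label{nogo}
Let $0<A'\le A$ and $A'<2$. There are constants $C$ and $C_0$, depending only on $b$ and $A'$,
such that, for $\Delta L\ge C_0$ and any weights $w$, $w'$ of energy $\Delta$,
\[
\Tr(w'WwW^\dagger)\le C\left(\frac{\Theta}{\Lambda}\right)^{A'}\|w\|_2\|w'\|_2,\qquad
\Theta=\left(\frac{\Delta}{L^3}\right)^{1/4}.
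\]
In particular, at fixed $\Delta$ we have $R[w]=O(L^{-3A'/4})$, uniformly in $w$.
\end{theorem}

\begin{proof}
Take $\|w\|_2=\|w'\|_2=1$. The trace is then at most one, so we may assume $\Theta\le\Lambda/2$.
Put $\Lambda_m=2^{-m}\Lambda$ and let $M$ be the largest integer with $\Lambda_M\ge\Theta$. For
$1\le m\le M$, let $f^{(m)}$ be the restriction of $f$ to $\Lambda_m<\omega\le\Lambda_{m-1}$. Since
$L\Lambda_m\ge(\Delta L)^{1/4}$, Lemma~\ref{modes} gives $\|f^{(m)}\|^2\ge\frac12A\ln2$ once $C_0$
is large.

The $f^{(m)}$ are orthogonal, so they define independent oscillators, with number operators
$n_m=a^\dagger(f^{(m)})a(f^{(m)})/\|f^{(m)}\|^2$. By~\eqref{b} and Lemma~\ref{dilute},
\[
\Tr(w^2n_m)\le\frac{C\Delta}{L^3\Lambda_m^4}\le C\,16^{m-M}.
\]
Let $\Pi_m$ project onto $n_1=\dots=n_m=0$, with $\Pi_0=1$. As $1-\Pi_m\le n_1+\dots+n_m$, we get
\begin{equation}\label{tail}
\|w-\Pi_mw\Pi_m\|_2^2\le2\Tr\big(w^2(1-\Pi_m)\big)\le C\,16^{m-M}.
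\end{equation}
On the other hand, $W$ displaces each of these oscillators out of its ground state, and its
remaining factor is a unitary commuting with them. Hence, in operator norm,
\begin{equation}\label{overlap}
\|\Pi_mW\Pi_m\|^2=\exp\Big(-\sum_{\omega_j>\Lambda_m}x_j\Big)\le C\,2^{-A'm}.
\end{equation}

Now write $w=\sum_{m=0}^Mw_m$, where $w_M=\Pi_Mw\Pi_M$ and
\[
w_m=\Pi_m\big(w-\Pi_{m+1}w\Pi_{m+1}\big)\Pi_m\qquad(m<M).
\]
By~\eqref{tail}, $\|w_m\|_2\le C4^{m-M}$ for every $m$. Decompose $w'$ in the same way. In
$\Tr(w'_{m'}Ww_mW^\dagger)$ we may replace $W$ by $\Pi_rW\Pi_r$ with $r=\min(m,m')$.
Using~\eqref{overlap},
\[
\Tr(w'WwW^\dagger)\le C\sum_{m,m'=0}^M4^{m-M}4^{m'-M}2^{-A'\min(m,m')}
\le C\,2^{-A'M}\Big(\sum_{i\ge0}2^{(A'-2)i}\Big)^2 .
\]
The last sum converges, and $2^{-M}<2\Theta/\Lambda$.
\end{proof}

For Coulombic scattering, $A<2$ as long as $\ln(Q^2/m^2)$ is below about $400$, so in practice
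$A'=A$. The theorem tells us that a symmetric sum can only be finite if the unseen photons have a
non-zero energy \emph{density}. It also says how asymmetric a finite prescription must be. If $w$
and $w'$ are projectors of bounded energy, and the probability $\Tr(w'WwW^\dagger)/\Tr w$ stays
away from zero, then the final states must outnumber the initial ones by a factor of at least
$cL^{3A'/2}$.

The failure is not due to using the box as the infrared regulator. Suppose that we set $f_j=0$
below a fixed energy $\kappa$ and take $L\to\infty$ first. Let $\Pi$ project onto the ground state
of the single oscillator defined by $f$. As in~\eqref{tail},
$\|w-\Pi w\Pi\|_2^2\le C\Delta L^{-3}\kappa^{-4}\|w\|_2^2$, while $\Pi W\Pi=e^{-\|f\|^2/2}\Pi$.
Therefore $R[w]\to(\kappa/\Lambda)^A$ for all weights of bounded energy. In this order of limits the
symmetric sum is just the virtual correction.

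\section{Constructing cross-sections}

We now turn to what does work. Let the initial photons be described by a stationary density matrix
$\rho_L$, and let $E$ and $E'$ be the total photon energies before and after the collision. Their
joint distribution is the one obtained by summing $|\langle m|W|n\rangle|^2$ over common
eigenstates $n$ of $\rho_L$ and $H$, with their weights, and over eigenstates $m$ of $H$. It
includes every disconnected process. We write
\[
F(\varepsilon)=\frac{1}{\Gamma(1+A)}\left(\frac{e^{-\gamma}\varepsilon}{\Lambda}\right)^A
\quad(0\le\varepsilon<\Lambda),\qquad F(\varepsilon)=0\quad(\varepsilon<0)
\]
for the familiar Bloch--Nordsieck factor~\cite{YFS}.

\begin{theorem}\label{finite}
Fix $0<\Delta,\Delta'<\Lambda$. Let $\rho_L$ be independent of $e$, commute with $H$ and with the
total photon momentum, and be supported on $H\le\Delta$. Suppose that the distribution of $E$
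converges weakly to $\mu$ as $L\to\infty$. Then $E$ and $E'-E$ become independent in the limit, the
distribution function of $E'-E$ tends to $F$ below $\Lambda$, and
\begin{equation}\label{conv}
\Tr(P_{\Delta'}W\rho_LW^\dagger)\to\int F(\Delta'-E)\,\mu(dE).
\end{equation}
Moreover, for any Schwartz function $\phi$, each coefficient in the expansion of the average of
$\phi(E,E')$ in powers of $e$ converges to the corresponding coefficient of the limit.
\end{theorem}

\begin{proof}
By~\eqref{weyl}, the characteristic function of $(E,E'-E)$ is
\begin{equation}\label{cf}
\E\,e^{iuE+it(E'-E)}=\chi_L(t)\sum_{r,r'\ge0}\frac{(-1)^{r'}}{r!\,r'!}
\Tr\big(\rho_Le^{iuH}a^\dagger(h_t)^ra(h_t)^{r'}\big).
\end{equation}
The term $r=r'=0$ in the sum tends to the characteristic function of $\mu$. Terms in which just one
of $r$, $r'$ is zero vanish, since $\rho_L$ commutes with $H$. The other traces are bounded by
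$\|a(h_t)^r\rho_L^{1/2}\|_2\,\|a(h_t)^{r'}\rho_L^{1/2}\|_2$.

We estimate these norms, displaying the powers of $e$. We have
$|(h_t)_j|^2\le t^2\omega_j^2x_j$ and $\omega_j\ge2\pi/L$. So Lemma~\ref{dilute} and~\eqref{b} give
\[
\|a(h_t)\rho_L^{1/2}\|_2^2\le Ce^2t^2/L .
\]
The operator $a(h_t)$ preserves the subspace $H\le\Delta$. On it, by Cauchy--Schwarz,
\[
\|a(h_t)\psi\|^2\le\sum_j\frac{|(h_t)_j|^2}{\omega_j}\,\langle\psi|H|\psi\rangle
\le\Delta t^2\sum_jx_j\omega_j\,\|\psi\|^2\le Ce^2t^2\|\psi\|^2 .
\]
Hence each trace with $r,r'\ge1$ is at most $(C|et|)^{r+r'}/L$, and their sum in~\eqref{cf} is
$O(1/L)$ at fixed $t$. By Lemma~\ref{modes},
\[
\chi_L(t)\to\chi(t)=\exp\Big(-A\int_0^\Lambda(1-e^{i\omega t})\frac{d\omega}{\omega}\Big).
\]
L\'evy's continuity theorem now gives convergence to a product distribution.

The distribution with characteristic function $\chi$ lives on $[0,\infty)$, as one sees by taking
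$\rho_L$ to be the vacuum. Its Laplace transform is
\[
\chi(iz)=(e^\gamma\Lambda z)^{-A}\exp\Big(-A\int_\Lambda^\infty e^{-z\omega}\frac{d\omega}{\omega}\Big).
\]
The second factor is $1$ plus the transform of a signed measure on $[\Lambda,\infty)$, and so has
no effect below $\Lambda$. Inverting the first factor gives $F$. As $F$ is continuous,
\eqref{conv} follows.

Finally, $\ln\chi_L(t)$ is $e^2$ times a function which converges pointwise and is bounded by
$C|t|$. With the estimates above, this shows that the coefficient of $e^n$ in~\eqref{cf} converges
pointwise to that of the limit, and is bounded by $C_n(1+|t|)^n$. Fourier inversion of $\phi$ and
dominated convergence give the last claim.
\end{proof}

This is the cross-section we wanted. It has initial and final degeneracies, and for smooth
acceptance functions it is finite at every order. The limit~\eqref{conv} is non-zero if and only if
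$\mu$ gives positive weight to $E<\Delta'$. The sole effect of the spectators is to use up part of
the resolution, which is also why they cannot simply be factored out and discarded.

For the equal weight sum~\eqref{R} we take $\rho_L=P_\Delta/\Tr P_\Delta$ and must find $\mu$. There
are at least $c(\varepsilon L)^3$ modes below a given energy $\varepsilon>0$, once $L$ is large.
Adding a photon in any of them to an occupation number state with $E\le\Delta-\varepsilon$ gives a
state with $E\le\Delta$. Such a state has at most $\Delta L/2\pi$ photons, so it is produced in at
most that many ways. Therefore
\[
\frac{\Tr P_{\Delta-\varepsilon}}{\Tr P_\Delta}\le\frac{C\Delta}{\varepsilon^3L^2}\to0 .
\]
Thus $\mu$ is concentrated at $E=\Delta$, and~\eqref{main1} is proved.

We can now see what goes wrong with equal resolutions. A final state sum is finite for any initial
state lying well inside the window, in agreement with~\cite{LN,Frye}. But almost all the states in
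the window lie at its edge, where they have no room left to radiate.

The asymmetry between in-states and out-states, noted in~\cite{McM} as a defect of the
Bloch--Nordsieck method, can also be removed. The numerator of~\eqref{R} is symmetric in $\Delta$
and $\Delta'$, because conjugation by the photon number parity sends $W$ to $W^\dagger$. Divided by
the dimension of the smaller window, it tends to $F(|\Delta'-\Delta|)$. Alternatively, the time
symmetric cut $|E'-E|\le\varepsilon$ yields $F(\varepsilon)$ for every ensemble in
Theorem~\ref{finite}.

\section{Equal resolutions}

It remains to resolve the edge of the window. The states there form a photon gas, whose temperature
$T=1/\beta$ we define by
\begin{equation}\label{T}
\sum_j\frac{\omega_j}{e^{\beta\omega_j}-1}=\Delta .
\end{equation}
The product $\Delta L$ is an increasing function of $TL$ alone, and the two tend to infinity
together. In that limit $\Delta\sim\pi^2L^3T^4/15$. For $1\le X\le\infty$ put
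\[
k_X(t)=\exp\left(-A\int_0^X\frac{1-\cos ty}{\sinh(y/2)}\,\frac{dy}{y}\right).
\]
The range $y\le1$ alone shows that $k_X(t)\le e^{-c|t|}$ for $|t|\ge1$, uniformly in $X$.

\begin{theorem}\label{edge}
Fix $s\in\mathbb R$ and let $L\to\infty$. Allow $\Delta$ to depend on $L$, subject to
$\Delta L\to\infty$ and $T\le\Lambda$, and put $X=\Lambda/T$. Then
\begin{equation}\label{asym}
R_L(\Delta,\Delta+sT)\sim\exp\left(-A\int_0^X\tanh\frac y4\,\frac{dy}{y}\right)
e^{s/2}\int_{-\infty}^\infty\frac{dt}{2\pi}\,\frac{\cos st}{t^2+\frac14}\,k_X(t).
\end{equation}
\end{theorem}

The error in simply replacing the equal weights by thermal ones has to be compared with a
probability which itself tends to zero. We therefore first reweight the sum so as to extract this
small factor, and then prove a local limit theorem by the smoothing method of~\cite{Stone}.

\begin{proof}
By passing to subsequences we may assume that $X$ tends to a limit $X_\infty\in[1,\infty]$. Write
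$k=k_{X_\infty}$ and $y_j=\beta\omega_j$.

\emph{The generating function.} Let $Z(\xi)=\Tr e^{-\xi H}$. For $\xi$ and $\zeta$ with positive
real parts,
\begin{equation}\label{gen}
\mathcal Z(\xi,\zeta):=\Tr\big(e^{-\xi H}W^\dagger e^{-\zeta H}W\big)
=Z(\xi+\zeta)\exp\Big(-\sum_jx_jG(\xi\omega_j,\zeta\omega_j)\Big),
\end{equation}
where
\[
G(p,q)=\frac{(1-e^{-p})(1-e^{-q})}{1-e^{-p-q}}.
\]
This is a product of Husimi's generating functions for the forced oscillator~\cite{Hus}. For
$\zeta=-it$ it follows from~\eqref{weyl} and the thermal average
$\langle e^{a^\dagger(h)}e^{-a(h)}\rangle=\exp(-\sum_j|h_j|^2/(e^{(\xi+\zeta)\omega_j}-1))$. It
extends to $\operatorname{Re}\zeta>0$ by analyticity.

\emph{Reweighting.} Give each pair $(n,m)$ of occupation number states the probability
\[
|\langle m|W|n\rangle|^2e^{-\beta(E_n+E_m)/2}\big/\mathcal Z(\beta/2,\beta/2),
\]
and denote the average by $\E$. Put $U=\beta(\Delta-E_n)$ and $V=\beta(\Delta-E_m)$. Let $\E_0$ be
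the ordinary Gibbs average over $n$, and let $g(y)=e^{-y/2}$ for $y\ge0$, with $g(y)=0$ otherwise.
The numerator of~\eqref{R} is
$\mathcal Z(\beta/2,\beta/2)e^{\beta\Delta+s/2}\,\E[g(U)g(V+s)]$, and the denominator is
$Z(\beta)e^{\beta\Delta}\,\E_0[g(U)^2]$. Since $G(y/2,y/2)=\tanh(y/4)$, we have exactly
\begin{equation}\label{exact}
R_L(\Delta,\Delta+sT)=\exp\Big(-\sum_jx_j\tanh\frac{y_j}4\Big)\,e^{s/2}\,
\frac{\E[g(U)g(V+s)]}{\E_0[g(U)^2]}.
\end{equation}
By~\eqref{gen}, the characteristic function of $(U,V)$ factorises:
\begin{equation}\label{factor}
\E\,e^{it_1U+it_2V}=\varphi_L(t_1+t_2)K_L(t_1,t_2),
\end{equation}
where
\begin{gather*}
\varphi_L(u)=\E_0\,e^{iuU}=e^{iu\beta\Delta}\,\frac{Z(\beta(1+iu))}{Z(\beta)},\\
K_L(t_1,t_2)=\exp\Big(-\sum_jx_j\Big[G\big((\tfrac12+it_1)y_j,(\tfrac12+it_2)y_j\big)
-\tanh\frac{y_j}{4}\Big]\Big).
\end{gather*}

\emph{The two factors.} For bounded $t_1$, $t_2$, the function
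$y\mapsto G((\frac12+it_1)y,(\frac12+it_2)y)$ vanishes at $y=0$ and has derivative bounded by
$Ce^{-y/2}$. By Lemma~\ref{modes}, the error in replacing its mode sum by an integral is at most
\[
C\int_0^\infty e^{-y/2}\ln\Big(1+\frac1{TLy}\Big)dy\to0 .
\]
Thus the first factor in~\eqref{exact} is asymptotic to the first factor in~\eqref{asym}. Also
$K_L$ converges, locally uniformly, to a continuous function $K$. Since
\[
G\big((\tfrac12-it)y,(\tfrac12+it)y\big)=\tanh\frac y4+\frac{1-\cos ty}{\sinh(y/2)},
\]
we have $K(-t,t)=k(t)$.

Next consider $\ln\varphi_L$. Its first derivative vanishes at $u=0$ by~\eqref{T}. Its second
derivative there is $-\sigma^2$, where
\[
\sigma^2=\sum_j\frac{y_j^2}{4\sinh^2(y_j/2)}
\]
lies between two positive multiples of $(TL)^3$. Its third derivative is bounded, for all real $u$,
by $\sum_jy_j^3\sum_{n\ge1}n^2e^{-ny_j}\le C\sigma^2$. Hence $\varphi_L(v/\sigma)\to e^{-v^2/2}$.
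Furthermore
\[
|\varphi_L(u)|^{-2}=\prod_j\left(1+\frac{\sin^2(uy_j/2)}{\sinh^2(y_j/2)}\right).
\]
Fix $u_0\ge1$ and let $|u|\le u_0$. Each mode with $y_j\le1/u_0$ contributes a factor of at least
$1+u^2/2$, and for large $L$ there are at least $c\sigma^2$ such modes. So
\begin{equation}\label{gauss}
|\varphi_L(u)|\le e^{-c\sigma^2u^2}\qquad(|u|\le u_0),
\end{equation}
with $c$ depending on $u_0$.

\emph{The local limit.} Let $\mathcal B$ be the class of continuous integrable functions whose
Fourier transform $\hat\psi(t)=\int\psi(y)e^{-ity}dy$ has compact support. For
$\psi_1,\psi_2\in\mathcal B$, use~\eqref{factor} and substitute $t_2=t$, $t_1=v/\sigma-t$:
\[
\sigma\,\E[\psi_1(U)\psi_2(V)]=\int\frac{dv\,dt}{(2\pi)^2}\,
\hat\psi_1\Big(\frac v\sigma-t\Big)\hat\psi_2(t)\,\varphi_L\Big(\frac v\sigma\Big)
K_L\Big(\frac v\sigma-t,t\Big).
\]
Both $t$ and $v/\sigma$ are confined to bounded sets, so~\eqref{gauss} allows us to use dominated
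convergence. This gives
\begin{equation}\label{llt}
\sqrt{2\pi}\,\sigma\,\E[\psi_1(U)\psi_2(V)]\to\ell(\psi_1,\psi_2)
:=\int\frac{dt}{2\pi}\,\hat\psi_1(-t)\hat\psi_2(t)k(t).
\end{equation}
In the same way, $\sqrt{2\pi}\,\sigma\,\E_0[\psi(U)]\to\int\psi$ for $\psi\in\mathcal B$. Because
$k$ is integrable, $|\ell(\psi_1,\psi_2)|\le C\|\psi_1\|_{L^1}\|\psi_2\|_{L^1}$ for all integrable
$\psi_1$ and $\psi_2$.

To pass to $g$ we use a theorem of Graham and Vaaler~\cite{GV}: for every $\eta>0$, a one-sided
decaying exponential lies between two real functions $\psi^-\le\psi^+$ in $\mathcal B$ whose
difference $d=\psi^+-\psi^-$ has integral less than $\eta$. Applying this to $g$,
\[
0\le\psi^+(U)\psi^+(V+s)-g(U)g(V+s)\le d(U)\psi^+(V+s)+\psi^+(U)d(V+s).
\]
By~\eqref{llt}, the average of the right side, multiplied by $\sqrt{2\pi}\,\sigma$, has a limit
which is $O(\eta)$. Letting $\eta\to0$ and using $\hat g(t)=1/(\frac12+it)$, we obtain
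\begin{equation}\label{last}
\sqrt{2\pi}\,\sigma\,\E[g(U)g(V+s)]\to\int\frac{dt}{2\pi}\,\frac{e^{ist}k(t)}{t^2+\frac14}.
\end{equation}
Applying the same theorem to $g^2$ gives $\sqrt{2\pi}\,\sigma\,\E_0[g(U)^2]\to\int g^2=1$.

Finally, $k$ is continuous and is the limit of the characteristic functions of $V-U$. It is
therefore the characteristic function of a probability measure $\nu$, and the limit
in~\eqref{last} equals $\int e^{-|y+s|/2}\nu(dy)$, which is strictly positive. Since $k$ is even
and the integral in~\eqref{asym} converges to this same limit, \eqref{exact} gives the result.
\end{proof}

At a fixed positive energy density, $X$ has a finite limit and~\eqref{asym} is finite and non-zero.
At fixed $\Delta$ we have instead $X\to\infty$, and the standard integrals
\[
\int_0^X\tanh\frac y4\,\frac{dy}y=\ln\frac{e^\gamma X}{\pi}+o(1),\qquad
\int_0^\infty\frac{1-\cos ty}{\sinh(y/2)}\,\frac{dy}{y}=\ln\cosh\pi t
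\]
give
\begin{equation}\label{scaling}
R_L(\Delta,\Delta+sT)\sim c_A(s)\left(\frac{\pi e^{-\gamma}T}{\Lambda}\right)^A,\qquad
c_A(s)=e^{s/2}\int_{-\infty}^\infty\frac{dt}{2\pi}\,\frac{\cos st}{(t^2+\frac14)\cosh^A\pi t}.
\end{equation}
Setting $s=0$ and $T\sim(15\Delta/\pi^2L^3)^{1/4}$ proves~\eqref{main2}. It also shows that, for
$A<2$, the power in Theorem~\ref{nogo} cannot be improved.

We can check this against known results. The measure $\nu$ now has density
\[
\frac{2^A}{4\pi^2\Gamma(A)}\left|\Gamma\Big(\frac A2+\frac{iy}{2\pi}\Big)\right|^2,
\]
which is Weldon's thermal spectrum~\cite{Weldon} with its detailed balance factor removed. Stirling's
formula then gives $c_A(s)\sim(s/\pi)^A/\Gamma(1+A)$ for large $s$, so that~\eqref{scaling} joins
on to~\eqref{main1}.

The coefficient of $A\ln L$ in $\ln R_L(\Delta,\Delta)$ is $-\frac34$, whereas
Theorem~\ref{oneloop} gives $-1$ at one loop. There is no conflict, because the large volume limit
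does not commute with the expansion in the coupling. Indeed
$\cosh^{-A}\pi t=e^{-\pi A|t|}(1+O(A))$ uniformly in $t$, whence
\[
c_A(0)=1-A\ln\frac1A+O(A),
\]
and this has no Taylor series. Thus the exponent $\frac34$ cannot be read off from the one-loop
sum.

The generating function also explains why rearrangements of~\eqref{series} disagree. Admit only
photons below a threshold $\delta<\Lambda$, and attach a convergence factor $z<1$ to each initial
and each final photon. Calling this weight $w_z$ and applying~\eqref{gen} mode by mode, we find
\[
R[w_z]=\exp\Big(-\frac{1-z}{1+z}\sum_{\omega_j\le\delta}x_j-\sum_{\omega_j>\delta}x_j\Big).
\]
The coefficient of the pole takes every value in $[-1,0)$ as $z$ varies. Sending $z\to1$ before
$L\to\infty$ gives $(\delta/\Lambda)^A$, whose first order term is the Bloch--Nordsieck correction
recovered in~\cite{KH}. However, the mean occupation of each soft mode is $z^2/(1-z^2)$. This limit
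therefore describes an infinite density of unseen energy.

\section{Conclusions}

The disconnected processes in the Lee--Nauenberg sum can all be kept, and the sum can be done. For
massive charges in the leading soft approximation, it gives a finite cross-section when the final
resolution exceeds the initial one, and only their difference then matters. With equal resolutions
it vanishes as $L^{-3A/4}$, with the coefficient found in~\eqref{main2}. More generally, a
symmetric, translation invariant sum can be finite only if the unseen photons have a non-zero
energy density, and for equal weights a fixed positive density is also enough. This settles the
soft, Abelian part of the first question raised in~\cite{McM}. Several problems remain open:
\begin{itemize}\itemsep=0pt
\item What happens for massless charges, where recoil cannot be neglected and the hard collinear
      initial states of~\cite{LM,Frye} must be counted?
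\item Do subleading soft terms change the coefficient in~\eqref{main2}?
\item Is there a version of Theorem~\ref{finite} for gluons, whose spectators interact with one
      another?
\item The dressed states of~\cite{Chung,KF} are tied to the charges and so fall outside
      Theorem~\ref{nogo}. Which symmetric ensembles of dressed states give finite cross-sections?
\end{itemize}

\begin{thebibliography}{99}\itemsep=0pt

\bibitem{Kin} Kinoshita T., Mass singularities of Feynman amplitudes, \emph{J. Math. Phys.}
\textbf{3} (1962), 650--677.

\bibitem{LN} Lee T.D., Nauenberg M., Degenerate systems and mass singularities, \emph{Phys. Rev.}
\textbf{133} (1964), B1549--B1562.

\bibitem{McM} McMullan D., Charges in gauge theories, \emph{SIGMA} \textbf{3} (2007), 035,
hep-th/0702228.

\bibitem{LM} Lavelle M., McMullan D., Collinearity, convergence and cancelling infrared
divergences, \emph{JHEP} (2006), no.~3, 026, hep-ph/0511314.

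\bibitem{BN} Bloch F., Nordsieck A., Note on the radiation field of the electron,
\emph{Phys. Rev.} \textbf{52} (1937), 54--59.

\bibitem{Ito} Ito I., Infrared divergences in QCD and Kinoshita--Lee--Nauenberg theorem,
\emph{Prog. Theor. Phys.} \textbf{67} (1982), 1216.

\bibitem{ASZ} Akhoury R., Sotiropoulos M.G., Zakharov V.I., The KLN theorem and soft radiation in
gauge theories: Abelian case, \emph{Phys. Rev. D} \textbf{56} (1997), 377--387, hep-ph/9702270.

\bibitem{KH} Khalil A., Horowitz W.A., A complete diagrammatic implementation of the
Kinoshita--Lee--Nauenberg theorem at next-to-leading order, arXiv:1701.00763.

\bibitem{Frye} Frye C., Hannesdottir H., Paul N., Schwartz M.D., Yan K., Infrared finiteness and
forward scattering, \emph{Phys. Rev. D} \textbf{99} (2019), 056015, arXiv:1810.10022.

\bibitem{Rey} Rey S.-J., Soft QED as open quantum system: infrared cancellation and soft-shell
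coarse graining, arXiv:2606.27498.

\bibitem{CV} De Calan C., Valent G., Infra-red divergence and incident photons,
\emph{Nuclear Phys. B} \textbf{42} (1972), 268--280.

\bibitem{Weldon} Weldon H.A., Suppression of bremsstrahlung at non-zero temperature,
hep-ph/9308243; Cancellation of infrared divergences in thermal QED, hep-ph/9308249.

\bibitem{BM} Bla\v zek T., Mat\'ak P., Cutting rules on a cylinder: a bottom-up approach to quantum
kinetic theory, \emph{Eur. Phys. J. C} \textbf{81} (2021), 1050.

\bibitem{TBH} Talkner P., Burada P.S., H\"anggi P., Statistics of work performed on a forced
quantum oscillator, arXiv:0803.2808.

\bibitem{THM} Talkner P., H\"anggi P., Morillo M., Microcanonical quantum fluctuation theorems,
arXiv:0707.2307.

\bibitem{YFS} Yennie D.R., Frautschi S.C., Suura H., The infrared divergence phenomena and
high-energy processes, \emph{Ann. Physics} \textbf{13} (1961), 379--452.

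\bibitem{Wein} Weinberg S., Infrared photons and gravitons, \emph{Phys. Rev.} \textbf{140} (1965),
B516--B524.

\bibitem{Stone} Stone C., A local limit theorem for nonlattice multi-dimensional distribution
functions, \emph{Ann. Math. Statist.} \textbf{36} (1965), 546--551.

\bibitem{Hus} Husimi K., Miscellanea in elementary quantum mechanics, II,
\emph{Prog. Theor. Phys.} \textbf{9} (1953), 381--402.

\bibitem{GV} Graham S.W., Vaaler J.D., A class of extremal functions for the Fourier transform,
\emph{Trans. Amer. Math. Soc.} \textbf{265} (1981), 283--302.

\bibitem{Chung} Chung V., Infrared divergence in quantum electrodynamics, \emph{Phys. Rev.}
\textbf{140} (1965), B1110--B1122.

\bibitem{KF} Kulish P.P., Faddeev L.D., Asymptotic conditions and infrared divergences in quantum
electrodynamics, \emph{Theoret. and Math. Phys.} \textbf{4} (1970), 745--757.

\end{thebibliography}
\end{document}
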